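\documentclass[a4paper]{amsart}

\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\op}{\operatorname}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\HW}{\mathrm{H}_{\mathrm{W}}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Yodd}{Y_{\mathrm{odd}}}

\begin{document}

\title{The Steenrod algebra of motivic Witt cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the stable operations and cooperations of motivic Witt cohomology over every field of characteristic $\neq 2$. The smash square of the representing spectrum splits into the unit and explicit two-cell pieces, with attaching maps $\eta$, $\eta\rho^{3+\nu_2(m)}$ and odd primes. At the prime $2$, the dual Steenrod algebra is the fiber product of a subring of Voevodsky's algebra and a Rees algebra built from powers of the fundamental ideal. It was previously known only under a hypothesis which excludes all number fields and all formally real fields. We also split the smash square of the spectrum representing $\mathbf{I}$-cohomology.
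\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper computes the Steenrod algebra of motivic Witt cohomology, and its dual, over an arbitrary field $F$ of characteristic $\neq 2$. The representing spectrum $\HW=\mathrm{H}_{\mathrm{W}}\Z$ is the effective cover of the spectrum $\K$ representing cohomology with coefficients in the powers $\mathbf{I}^s$ of the fundamental ideal. It is the quadratic counterpart of $\HH=\HH\Z/2$, in the sense that Milnor--Witt motivic cohomology is the fiber product $\HH\widetilde{\Z}=\HH\Z\times_{\HH}\HW$, cf.~\cite{slices}.

The operations and cooperations of $\HH$ were computed in \cite{voevodsky,hko}. The corresponding problem for $\HW$ and $\HH\widetilde{\Z}$ was formulated by Burghardt \cite{burghardt}, who determined $\pi_{**}(\HW\wedge\HW)$ when $F$ has a subfield with $\op{K}^{\op{M}}_2/2=0$. This covers odd characteristic and $\mathbb{C}$, but no number field and no formally real field, and it leaves the algebra of operations open. After inverting $\eta$, the cooperations are known from work of Bachmann and Hopkins \cite{bh,dedekind}. We solve the problem for $\HW$ over all $F$. The spectrum $\HH\widetilde{\Z}$ is not treated here.

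\subsection{Splitting of the smash square}

Let $\alpha(m)$ be the binary digit sum of $m$ and $\nu(m)$ its $2$-adic valuation. Set
\[
j(m)=3+\nu(m),\qquad \omega(m)=(8m-\alpha(m),\,4m-\alpha(m)).
\]
Writing $z^{p,q}$ for a formal monomial of bidegree $(p,q)$, put
\[
\Pi=\prod_{i\geq 0}\bigl(1+z^{2^{i+1}-1,2^i-1}\bigr)\prod_{i\geq 1}\bigl(1-z^{2^{i+1}-2,2^i-1}\bigr)^{-1}
\]
and define integers $n_{p,q}$ by
\begin{equation}
\label{eq:series}
\frac{1+z^{2,0}}{1+z^{2,1}}\,\Pi=1+\sum_{m\geq 1}z^{\omega(m)}\bigl(1+z^{2-j(m),1-j(m)}\bigr)+(1+z^{2,1})\sum_{p,q}n_{p,q}z^{p,q}.
\end{equation}
By \cite{cartan}, the topological group $\pi_n(\HH\Z^{\mathrm{top}}\wedge\HH\Z^{\mathrm{top}})$ is a finite sum of groups of prime order for $n>0$. Let $\Yodd$ be the wedge with one Moore spectrum $\Sigma^{n,0}\Sp/\ell$ for each summand $\Z/\ell$ with $\ell$ odd.

\begin{theorem}
\label{thm:split}
Let $F$ be a field of characteristic $\neq 2$. There is an equivalence of left $\HW$-modules $\HW\wedge\HW\simeq\HW\wedge Y$, where
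\[
Y=\Sp\vee\bigvee_{m\geq 1}\Sigma^{\omega(m)}\Sp/\eta\rho^{j(m)}\vee\bigvee_{p,q}(\Sigma^{p,q}\Sp/\eta)^{\vee n_{p,q}}\vee\Yodd.
\]
\end{theorem}

\subsection{The Steenrod algebra and its dual}

The ring structure has a mod $2$ part and a quadratic part. For the first, let $A=\pi_{**}(\HH\wedge\HH)$, let $\tau,\tau'\in A$ be the images of $\tau$ under the left and right unit, and let $\Sq^2_L,\Sq^2_R$ be the actions of $\Sq^2$ on the two factors. Define
\[
B=\{a\in A\mid \Sq^2_Ra\in\tau'A\},\qquad N=\{a\in B\mid\Sq^2_La\in\tau B\}.
\]
The ring $N$ surjects onto the homology $E$ of the complex $(B/\tau,\Sq^2_L)$.

For the second part, consider the differential graded algebra
\[
\Gamma=\op{W}(F)_{(2)}\otimes\Gamma[x]\otimes\Lambda[y],\qquad |x|=4,\quad |y|=5,\quad dy=8x.
\]
It has a basis consisting of the divided powers $x_m$ and the products $y_m=yx_{m-1}$, with $dy_m=8m\,x_m$. Assign weights $w(x_m)=4m-\alpha(m)$ and $w(y_m)=1+w(x_{m-1})$. We write $I^s$ for the powers of the fundamental ideal, with $I^s=\op{W}(F)$ for $s\leq 0$, and $M[a]$ for the kernel of $a$ on a module $M$. Define a bigraded subgroup $D\subset\op{H}_*(\Gamma)[\eta^{\pm1}]$ by
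\[
D_{p,q}=\begin{cases}
I_{(2)}^{w(x_m)-q}\cdot x_m\eta^q & p-q=4m,\ m\geq 0,\\
I_{(2)}^{w(y_m)-q}[8m]\cdot y_m\eta^q & p-q=4m+1,\ m\geq 1,\\
0&\textrm{otherwise.}
\end{cases}
\]
Finally, let $\kk_{**}=\op{K}^{\op{M}}_*(F)/2$.

\begin{theorem}
\label{thm:dual}
Let $F$ be a field of characteristic $\neq 2$.
\begin{enumerate}
\item With the classes $\gamma_m,\sigma_m$ of Proposition~\ref{prop:complex}, we have
\[
E=\kk_{**}\oplus\bigoplus_{m\geq 1}\Bigl((\kk_{**}/\rho^{j(m)})\,\gamma_m\oplus\kk_{**}[\rho^{j(m)}]\,\sigma_m\Bigr).
\]
The group $D$ is a subring. Reduction of coefficients, together with $x_m\mapsto\gamma_m$ and $y_m\mapsto\sigma_m$, gives a ring isomorphism $D/\eta D\cong E$.
\item Inversion of $\eta$ and the map to $A$ give a cartesian square of bigraded rings
\[
\xymatrix{
\pi_{**}(\HW\wedge\HW)_{(2)}\ar[r]\ar[d]&N\ar[d]\\
D\ar[r]&E.
}
\]
In particular, all $\eta$-power torsion is killed by $\eta$ and injects into $A$.
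\item Away from $2$, there is a ring isomorphism
\[
\pi_{**}(\HW\wedge\HW)[\tfrac12]\cong\op{W}(F)[\tfrac12,\eta^{\pm1}]\otimes\pi_*(\HH\Z^{\mathrm{top}}\wedge\HH\Z^{\mathrm{top}}).
\]
\end{enumerate}
\end{theorem}

By a stable operation we mean a map of spectra $\HW\to\Sigma^{p,q}\HW$. Recall that $\HH^{p,q}=\op{K}^{\op{M}}_p(F)/2$ for $0\leq p\leq q$, and that $\HH^{p,q}=0$ otherwise.

\begin{theorem}
\label{thm:ops}
Let $F$ be a field of characteristic $\neq 2$.
\begin{enumerate}
\item The bigraded group $\HW^{**}\HW$ is the product of the $\HW$-cohomology groups of the wedge summands of $Y$. For all $j\geq 0$,
\[
\HW^{p,q}(\Sp/\eta\rho^j)\cong\HH^{p,q-1}\oplus\HH^{p+j-2,q+j-2}\oplus
\begin{cases}I^q[2^j]&p=q,\\ I^{q+j-1}/2^jI^q&p=q+1,\\0&\textrm{otherwise.}\end{cases}
\]
For an odd prime $\ell$, the group $\HW^{p,q}(\Sp/\ell)$ is $\op{W}(F)/\ell$ if $p=q+1$ and zero otherwise.
\item An operation is zero if and only if its composite with $\HW\to\HH$ and its $\eta$-periodization are both zero.
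\end{enumerate}
\end{theorem}

For example, the top cell of $\Sigma^{7,3}\Sp/\eta\rho^3$ gives an operation of bidegree $(6,1)$ which generates a copy of $\op{W}(F)/8$.

\subsection{The case of $\mathbf{I}$-cohomology}

Let $\kk=\K/\eta$, with Bockstein $d\colon\kk\to\Sigma^{2,1}\kk$. Define $\K$-modules
\begin{align*}
L&=\op{cone}\Bigl(\Sigma^{1,-1}\kk\vee\Sigma^{0,-1}\kk\xrightarrow{\left(\begin{smallmatrix}\rho&d\\0&\rho\end{smallmatrix}\right)}\Sigma^{2,0}\kk\vee\Sigma^{1,0}\kk\Bigr),\\
U&=\kk\vee\bigvee_{n\geq 1}\Sigma^{2n-\alpha(n),n-\alpha(n)}\kk/\rho^{1+\nu(n)}.
\end{align*}
Let $b_i$ be the number of summands $\Z/2$ in $\pi_i(\HH\Z^{\mathrm{top}}\wedge\HH\Z^{\mathrm{top}})$.

\begin{theorem}
\label{thm:icoh}
Let $F$ be a field of characteristic $\neq 2$. As a left $\K$-module, $\K\wedge\K$ is equivalent to
\[
\K\vee\bigvee_{m\geq 1}\Sigma^{\omega(m)}\K/\rho^{j(m)}\vee\bigvee_{m\geq 0}\Sigma^{\omega(m)}L\vee\bigvee_{i\geq 1}(\Sigma^{2i,i}U)^{\vee b_i}\vee(\K\wedge\Yodd).
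\]
\end{theorem}

\subsection{Bockstein homology and the periodic part}

Several ingredients come from earlier work. The use of the $\eta$-Bockstein together with a completeness theorem is due to Bachmann and Hopkins \cite{bh}, and was applied to $\HW$ in \cite{burghardt}. That paper also contains the calculation of $\HH_{**}\HW$, attributed there to Kylling as well. Splittings into Tate objects and cones of $\eta$ were studied for Milnor--Witt motives by Yang \cite{yang}. Wendt \cite{wendt} computes $\mathbf{I}$-cohomology rings by separating the periodic part from the image of the Bockstein, and detects the latter mod $2$ when the former is free.

Over a general field, the periodic part of $\HW\wedge\HW$ is not free. We deal with this in three steps. We first put the Bockstein complex into a normal form over $\F_2[\rho]$, independently of $F$. We then realize this normal form by cells over the prime field, where the attaching maps are forced because $I^4(\Q)=16\Z$. Finally, a theorem of Orlov, Vishik and Voevodsky replaces freeness in the proof that Bockstein classes are detected mod $2$.

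\emph{Structure of the paper:}
Section~\ref{sec:recall} collects the background. The Bockstein complex is computed in Section~\ref{sec:complex} and realized in Section~\ref{sec:split}. Theorems~\ref{thm:dual} and \ref{thm:ops} are proved in Section~\ref{sec:algebra}, and Theorem~\ref{thm:icoh} in Section~\ref{sec:icoh}.

\section{Recollection on motivic Witt cohomology}
\label{sec:recall}

We work in the motivic stable homotopy category $\op{SH}(F)$. The \emph{stem} of a bidegree $(p,q)$ is $p-q$.

\subsection{The spectra}

For the following facts see \cite[Theorem 17]{slices}, \cite{dedekind} and \cite[Section 2]{burghardt}. The commutative ring spectra $\HH,\HW,\K,\kk$ are pulled back from the prime field. There are cofiber sequences
\[
\Sigma^{1,1}\K\xrightarrow{\eta}\K\xrightarrow{r}\kk\xrightarrow{\beta}\Sigma^{2,1}\K,\qquad
\Sigma^{0,-1}\HH\xrightarrow{\tau}\HH\xrightarrow{\op{pr}}\kk,
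\]
and an equivalence of ring spectra
\begin{equation}
\label{eq:pullback}
\HW\simeq\K\times_{\kk}\HH.
\end{equation}
The spectra $\HW$ and $\Sigma^{2,1}\K$ are very effective. We put $\W=\K[\eta^{-1}]=\HW[\eta^{-1}]$.

The rings $\K_{**}$ and $\kk_{**}$ lie in stem $0$, with $\K_{-s,-s}=I^s$ and $\kk_{-s,-s}=I^s/I^{s+1}$, and $\HH_{**}=\kk_{**}[\tau]$. On $\K_{**}$, the class $\eta$ acts by the inclusions $I^{s+1}\subset I^s$. We choose the sign of $\rho\in\pi_{-1,-1}\Sp$ so that it acts by $2\colon I^s\to I^{s+1}$. Thus $\eta\rho=2$ in $\K_{**}$.

For a $\K$-module $M$, the maps $\eta,r,\beta$ form a long exact sequence relating $\pi_{**}M$ and $\pi_{**}(M/\eta)$. The Bockstein $d=r\beta$ is a $\kk_{**}$-linear differential on $\pi_{**}(M/\eta)$ which lowers the stem by one. Its relation to $\Sq^2$ is known, cf.~\cite{slices,burghardt}, and we recall the argument.

\begin{lemma}
\label{lem:sq}
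We have $d\circ\op{pr}=\op{pr}\circ\Sq^2$.
\end{lemma}

\begin{proof}
By the structure of $\HH^{**}\HH$, we have $d\circ\op{pr}=\op{pr}\circ(a\Sq^2+b\Sq^1)$ with $a\in\F_2$ and $b\in I/I^2$. Let $u\in\HH^{1,1}(\op{B}\mu_2)$ and $v=\Sq^1u$ be the usual generators. The class $\op{pr}(u)$ lifts to $\langle u\rangle-1\in\op{H}^0(\op{B}\mu_2,\mathbf{I})$, so $d$ kills it. Since $\Sq^2u=0$, we get $b\op{pr}(v)=0$ and hence $b=0$. Finally $a=1$, because $d\circ\op{pr}$ is nonzero on the homology of $\Sp/\eta$.
\end{proof}

\subsection{Completeness}

Theorem 5.1 of \cite{bh} states that the $2$-completion of a very effective spectrum is $\eta$-complete, provided the base field has characteristic $\neq2$ and finite virtual $2$-cohomological dimension. This applies to finitely generated fields.

\begin{definition}
A $\K$-module $M$ over a prime field is \emph{admissible} if $M[\frac12]=0$ and, over every finitely generated extension field, the $2$-completion of $M$ is $\eta$-complete.
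\end{definition}

Admissible modules are closed under finite sums, shifts and cones. A $\K$-module whose underlying spectrum is an $\HH$-module is admissible, since $2$ and $\eta$ act as zero. By the quoted theorem, so is every retract $M$ of $\K\wedge X$ with $X$ very effective and $M[\frac12]=0$.

\begin{lemma}
\label{lem:conservative}
A map of admissible modules is an equivalence if it induces isomorphisms on $\pi_{**}(-/\eta)$ over all finitely generated extension fields.
\end{lemma}

\begin{proof}
Let $Q$ be the cone. Over each such field, $Q/2$ is $\eta$-complete and $\eta$ acts invertibly on its homotopy groups, so these vanish. Homotopy sheaves are detected on finitely generated fields \cite{morel}, hence $Q/2=0$. Therefore $Q=Q[\frac12]=0$.
\end{proof}

\subsection{The mod 2 dual Steenrod algebra}

By \cite{voevodsky,hko},
\[
A=\kk_{**}[\tau',\tau_0,\tau_1,\dots,\xi_1,\xi_2,\dots]/(\tau_i^2+\rho\tau_{i+1}+\tau'\xi_{i+1}),\qquad\tau=\tau'+\rho\tau_0,
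\]
with $|\tau_i|=(2^{i+1}-1,2^i-1)$ and $|\xi_i|=(2^{i+1}-2,2^i-1)$. We set $\xi_0=1$. The algebra $A$ is free over $\kk_{**}[\tau]$ and over $\kk_{**}[\tau']$, in both cases with rank series $\Pi$.

The actions of the Steenrod squares on the two factors commute and are $\kk_{**}$-linear. The left action is $\tau'$-linear and the right action is $\tau$-linear. On generators,
\[
\Sq^1_L\tau_0=1,\quad\Sq^2_L\tau_1=\tau_0,\quad\Sq^2_L\xi_1=1,\qquad
\Sq^2_R\tau_i=0,\quad\Sq^2_R\xi_i=\xi_{i-1}^2,
\]
and all other values of $\Sq^1_L,\Sq^2_L$ on the $\tau_i,\xi_i$ are zero. One reads this off from the defining identities $u'=u+\sum\tau_iv^{2^i}$ and $v'=\sum\xi_iv^{2^i}$, which relate the left and right images of $u,v$ in $(\HH\wedge\HH)^{**}(\op{B}\mu_2)$. By the Cartan formula
\[
\Sq^2(ab)=\Sq^2(a)b+a\Sq^2(b)+\tau\Sq^1(a)\Sq^1(b),
\]
the operations $\Sq^2_L$ and $\Sq^2_R$ induce derivations $d_L$ of $A/\tau$ and $d_R$ of $A/\tau'$. These are the Bocksteins of Lemma~\ref{lem:sq}. Both complexes are contractible, with multiplication by $\xi_1$ as a contraction.

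\section{The Bockstein complex}
\label{sec:complex}

\subsection{A model independent of the field}

Let $R=\F_2[\rho]$, and let $A^\circ$ and $B^\circ$ be the rings $A$ and $B$ for the field $\mathbb{R}$, where $\kk_{**}=R$. For any $F$, the formulas above show that $A=A^\circ\otimes_R\kk_{**}$, compatibly with $\Sq^2_L$ and $d_R$. Put
\[
T=R[\tau_0,\tau_1,\dots]/(\tau_i^2+\rho\tau_{i+1}),\qquad P=\ker\bigl(d_R|_{\F_2[\xi_1,\xi_2,\dots]}\bigr),\qquad Z=T\otimes_{\F_2}P.
\]
Then $Z$ is both the kernel and the image of $d_R$ on $A^\circ/\tau'$, and $B^\circ$ is its preimage in $A^\circ$. So we have exact sequences
\begin{equation}
\label{eq:two}
0\to B^\circ\to A^\circ\to\Sigma^{2,1}Z\to0,\qquad
0\to\Sigma^{0,-1}A^\circ\xrightarrow{\tau'}B^\circ\to Z\to0.
\end{equation}
The $R$-module $T$ is free on the monomials $t_n=\prod\tau_i^{n_i}$, where $n=\sum n_i2^i$ is the binary expansion. They have bidegree $(2n-\alpha(n),n-\alpha(n))$, and
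\begin{equation}
\label{eq:carry}
\tau_0t_{n-1}=\rho^{\nu(n)}t_n.
\end{equation}
In particular, $\tau=\rho\tau_0$ acts injectively on $Z$.

\begin{lemma}
\label{lem:model}
The complex $C=(B^\circ/\tau,\Sq^2_L)$ is free over $R$, of finite rank in each stem, with rank series $\Pi\,(1+z^{2,0})/(1+z^{2,1})$. Naturally in $F$, we have $\HH_{**}\HW=B$ and an isomorphism of complexes
\[
\kk_{**}\HW=B/\tau\cong C\otimes_R\kk_{**}.
\]
\end{lemma}

\begin{proof}
Both sequences in \eqref{eq:two} stay exact modulo $\tau$. The first embeds $C$ into the free $R$-module $A^\circ/\tau$, so $C$ is free. The rank series of $Z$ is $\Pi/(1+z^{2,1})$. Hence that of $C$ is
\[
\Pi-z^{2,1}(1-z^{0,-1})\frac{\Pi}{1+z^{2,1}}=\frac{1+z^{2,0}}{1+z^{2,1}}\,\Pi.
\]

Since $\eta$ acts as zero on $\HH$-homology, $\HH_{**}\K$ injects into $\HH_{**}\kk=A/\tau'$ with image $\ker d_R$. The Mayer--Vietoris sequence of \eqref{eq:pullback} gives $\HH_{**}\HW=B$. As $Z$ is $R$-free, \eqref{eq:two} shows that $B=B^\circ\otimes_R\kk_{**}$. Finally, $B\subset A$ has no $\tau$-torsion, so $\kk_{**}\HW=B/\tau$, and Lemma~\ref{lem:sq} identifies the differential.
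\end{proof}

\subsection{Normal form}

A \emph{disk} is a complex with a homogeneous basis of the form $e,de$. A \emph{standard basis} of a complex of bigraded $R$-modules is a homogeneous basis consisting of pairs $e,de$ and, for each $m\geq1$, one pair $\gamma_m,\sigma_m$ with
\[
|\gamma_m|=\omega(m),\qquad d\sigma_m=\rho^{j(m)}\gamma_m.
\]

\begin{proposition}
\label{prop:complex}
We have $C=R\oplus\overline{C}$, where $\overline{C}$ is the part in positive stems. The complex $\overline{C}$ has a standard basis in which $\gamma_m=\prod\tau_{i+2}^{m_i}$ for $m=\sum m_i2^i$, and in which $n_{p,q}$ of the elements $de$ have bidegree $(p,q)$. In homology, $\gamma_{2^i}^2=\rho\gamma_{2^{i+1}}$.
\end{proposition}

\begin{proof}
The second sequence in \eqref{eq:two} gives an exact sequence of complexes
\begin{equation}
\label{eq:present}
0\to\Sigma^{0,-1}A^\circ/\tau\xrightarrow{\tau'}C\to Z/\tau\to0.
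\end{equation}
Its first term is contractible, so the ring map $C\to Z/\tau=(T/\rho\tau_0)\otimes P$ is a quasi-isomorphism. The derivation $d_L$ preserves both tensor factors, and we treat them in turn.

Let $P_0=\F_2[\xi_1^2,\xi_2,\xi_3,\dots]$, with differential $\delta=\sum_{i\geq2}\xi_{i-1}^2\,\partial/\partial\xi_i$. For $a,b\in P_0$ we have $d_R(a+\xi_1b)=\delta a+b+\xi_1\delta b$. Hence $a\mapsto a+\xi_1\delta a$ is an isomorphism of complexes $(P_0,\delta)\cong(P,d_L)$. The source is the Koszul complex of $\F_2[\xi_1^2,\xi_2^2,\dots]$ on its polynomial generators. So $P$ has homology $\F_2$, spanned by $1$.

By \eqref{eq:carry},
\begin{equation}
\label{eq:T}
T/\rho\tau_0=Rt_0\oplus\bigoplus_{n\geq1}(R/\rho^{1+\nu(n)})\,t_n.
\end{equation}
The differential kills $t_{4m}$ and $t_{4m+1}$, while $d_Lt_{4m+2}=t_{4m+1}$ and $d_Lt_{4m+3}=\rho t_{4m+2}$. For every $m\geq0$, the complex
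\begin{equation}
\label{eq:three}
0\to(R/\rho)\,t_{4m+3}\to(R/\rho^2)\,t_{4m+2}\to(R/\rho)\,t_{4m+1}\to0
\end{equation}
is therefore exact. Since $1+\nu(4m)=j(m)$, we obtain
\[
\op{H}(C)=R\oplus\bigoplus_{m\geq1}(R/\rho^{j(m)})\,\gamma_m,
\]
and the product formula already holds in $T$.

By the theory of elementary divisors over $R$, the cycles in stem $4m>0$ have a homogeneous basis $\gamma_m,c_1,\dots,c_k$ such that $\rho^{j(m)}\gamma_m,c_1,\dots,c_k$ is a basis of the boundaries. In the other positive stems all cycles are boundaries, and in stem $0$ there are no nonzero boundaries. Lifting these bases of the boundaries along $d$ gives a standard basis. The count of disks follows from Lemma~\ref{lem:model} and \eqref{eq:series}.
\end{proof}

\section{The splitting of the smash square: proofs}
\label{sec:split}

Theorem~\ref{thm:split} is stable under base change, so in this section $F$ is a prime field.

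\subsection{Odd primes}

The unit and the multiplication give a splitting of $\K$-modules $\K\wedge\HW=\K\vee X$.

\begin{lemma}
\label{lem:odd}
We have $X\simeq X_{(2)}\vee(\K\wedge\Yodd)$. The module $X_{(2)}$ is admissible, and $\pi_{**}(X_{(2)}/\eta)=\overline{C}\otimes_R\kk_{**}$ over every extension field.
\end{lemma}

\begin{proof}
Both $\eta$ and $\rho$ are invertible on $\HW[\frac12]=\K[\frac12]$. In positive characteristic this spectrum is zero. Over $\Q$, the constant functor is a symmetric monoidal equivalence from topological spectra to $\op{SH}(\Q)[\rho^{-1}]$, by the main theorem of \cite{realetale}. Since $\op{W}(\Q)[\frac12]=\Z[\frac12]$, the spectrum $\K[\frac12]$ corresponds to $\HH\Z^{\mathrm{top}}[\frac12]$. In either case, $X[\frac12]\simeq\K\wedge\Yodd$.

In particular $X$ is rationally trivial, so $X=X_{(2)}\vee X[\frac12]$ and $X_{(2)}[\frac12]=0$. The module $X_{(2)}$ is a retract of $\K\wedge\HW$, hence admissible. The last claim follows from Lemma~\ref{lem:model}.
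\end{proof}

\subsection{Attaching cells}

The module $\kk_{**}(\Sp/\eta\rho^j)$ is free on a bottom and a top generator. Each is the unique nonzero element of its bidegree.

\begin{lemma}
\label{lem:cell}
Let $M$ be a $\K$-module and $j\geq0$. Suppose that homogeneous classes $g\in\pi_{**}M$ and $e\in\pi_{**}(M/\eta)$ satisfy $\beta(e)=\rho^jg$. Then there is a $\K$-linear map $\K\wedge\Sigma^{|g|}\Sp/\eta\rho^j\to M$ which, modulo $\eta$, sends the bottom and top generators to $r(g)$ and $e$. If $j=0$, this map is determined up to homotopy by $e$.
\end{lemma}

\begin{proof}
Let $b\in\K_{0,0}(\Sp/\eta\rho^j)$ be the class of the bottom cell and $t$ the top generator. We claim that $\beta(t)=\rho^jb$. For $j=0$, the class $b$ is nonzero and killed by $\eta$, so it equals $\beta(t)$. The general case follows from the cofiber sequence
\begin{equation}
\label{eq:oct}
\Sigma^{-j,-j}\Sp/\eta\to\Sp/\eta\rho^j\to\Sp/\rho^j,
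\end{equation}
whose first map is $\rho^j$ on the bottom cell and the identity on the top cell.

Since $\eta\rho^jg=0$, the class $g$ extends over the cone. The image $e'$ of $t$ satisfies $\beta(e')=\beta(e)$, so $e-e'=r(h)$ for some $h\in\pi_{**}M$. Adding the composite of $h$ with the projection onto the top cell gives the required map.

If $j=0$, the restriction to the bottom cell must be $\beta(e)$. Two such maps differ by a class $h$ on the top cell with $r(h)=0$. Then $h$ is a multiple of $\eta$, so its composite with the projection is zero.
\end{proof}

Let $C'$ be a complex with a standard basis, or a sum of disks. We write $Y(C')$ for the wedge with a summand $\Sigma^{|de|}\Sp/\eta$ for each pair $e,de$ and a summand $\Sigma^{\omega(m)}\Sp/\eta\rho^{j(m)}$ for each pair $\gamma_m,\sigma_m$. Then $\kk_{**}Y(C')=C'\otimes_R\kk_{**}$ as complexes. The summands of the first kind give a $\kk$-module after smashing with $\K$, and those of the second kind are very effective. Hence $\K\wedge Y(C')$ is admissible.

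\begin{proposition}
\label{prop:realize}
Let $C'$ be a complex with a standard basis and $M$ an admissible module. Assume we are given isomorphisms of complexes of $\kk_{**}$-modules $\pi_{**}(M/\eta)\cong C'\otimes_R\kk_{**}$, natural in finitely generated extensions of $F$. Then they are induced by a $\K$-linear equivalence $\K\wedge Y(C')\simeq M$.
\end{proposition}

\begin{proof}
The homology of $C'\otimes_R\kk_{**}$ is $(\kk_{**}/\rho^{j(m)})\gamma_m$ in stem $4m>0$ and $\kk_{**}[\rho^{j(m)}]\sigma_m$ in stem $4m+1>1$. It is zero in all other stems. For $s\geq3$, the group $I^s(\Q)$ is infinite cyclic on $2^s$, and $I^s(\F_p)=0$. So over $F$, each stem contains only finitely many bidegrees with nonzero homology.

\emph{Step 1: for fixed $c$, the class $\eta$ kills $\pi_{c-s,-s}M$ for all large $s$.} Let $\widehat{M}$ be the $2$-completion, so that $\widehat{M}/\eta=M/\eta$, and put $G_s=\pi_{c-s,-s}\widehat{M}$. For $s$ large and $a\in G_s$, the cycle $r(a)$ is a boundary. Thus $a=\beta(e)+\eta a'$ and $\eta a=\eta^2a'$. Iterating, every element of $\eta G_s$ comes from the inverse limit of the tower $(G_s,\eta)$. This limit is zero because $\widehat{M}$ is $\eta$-complete. So $\eta G_s=0$ for large $s$.

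As $2=\eta\rho$, these groups $G_s$ are killed by $2$. Every quotient $G_s/\eta G_{s+1}$ is killed by $2$ as well, so all $G_s$ are $2$-primary torsion. The homotopy groups of the fiber of $M\to\widehat{M}$ are then both $2$-primary torsion and $\Z[\frac12]$-modules. They vanish, so $G_s=\pi_{c-s,-s}M$.

\emph{Step 2: lifting $\gamma_m$.} Let $G$ be the part of $\pi_{**}M$ in one stem. Suppose that $g\in G$ is homogeneous and $r(g)$ generates the homology in that stem. Then $G=\K_{**}g+\op{Im}\beta+\eta G$, and so $\eta G=\eta\K_{**}g+\eta^nG$ for all $n\geq1$. Step 1 gives
\begin{equation}
\label{eq:nakayama}
\ker(r|_G)=\eta G=\eta\K_{**}g.
\end{equation}
In stem $4m-1$ we can take $g=0$, so $r$ is injective there. Since $r\beta(\gamma_m)=0$, we get $\beta(\gamma_m)=0$. Hence $\gamma_m=r(g_m)$ for some $g_m$.

\emph{Step 3: the attaching map.} Write $j=j(m)$. The class $\beta(\sigma_m)-\rho^jg_m$ is killed by $r$. By \eqref{eq:nakayama}, it equals $\eta ag_m$ with $a\in\K_{-j-1,-j-1}=I^{j+1}$. Since $F$ is a prime field, $a=n\rho^{j+1}$ for an integer $n$. Therefore
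\[
\beta(\sigma_m)=\rho^j(1+2n)g_m.
\]
We replace $g_m$ by $(1+2n)g_m$, which does not change $r(g_m)$.

Now apply Lemma~\ref{lem:cell} to the pairs $(g_m,\sigma_m)$, and to $(\beta(e),e)$ for each disk. The resulting map $\K\wedge Y(C')\to M$ matches the bases over $F$, hence over all extension fields. It is an equivalence by Lemma~\ref{lem:conservative}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:split}}

By Proposition~\ref{prop:complex}, $Y=\Sp\vee Y(\overline{C})\vee\Yodd$. Lemma~\ref{lem:odd} and Proposition~\ref{prop:realize} give a map $Y\to\K\wedge\HW$ whose $\K$-linear extension is an equivalence. The $\HH$-module $\HH\wedge Y$ is a sum of shifts of $\HH$, and $B\to B/\tau$ is surjective. Hence the composite $Y\to\kk\wedge\HW$ lifts to $\HH\wedge\HW$. By \eqref{eq:pullback}, we obtain a map $Y\to\HW\wedge\HW$.

Let $Q$ be the cone of its $\HW$-linear extension. Then $\K\wedge_{\HW}Q=0$, and so $\kk\wedge_{\HW}Q=0$. Thus $\tau$ acts invertibly on $\HH\wedge_{\HW}Q$. This spectrum is connective and $\tau$ has stem $1$, so it is zero. By \eqref{eq:pullback} again, $Q=0$. \qed

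\section{The Steenrod algebra and its dual: proofs}
\label{sec:algebra}

The field $F$ is again arbitrary of characteristic $\neq2$.

\subsection{Detecting the image of $\beta$}

The next statement is well known in the theory of quadratic forms, cf.~\cite{ae}.

\begin{lemma}
\label{lem:ovv}
For $j\geq3$, the class $\eta$ acts injectively on $\K_{**}/\rho^j$.
\end{lemma}

\begin{proof}
By the snake lemma, it suffices to show that $\K_{**}[\rho^j]\to\kk_{**}[\rho^j]$ is onto. We use the Arason--Pfister Hauptsatz \cite{ap}: a form in $I^n$ of dimension less than $2^n$ is hyperbolic.

If $\rho^j=0$ in $\kk_{**}$, which always holds in positive characteristic, then $2^j\in I^{j+1}$. Hence $2^j=0$ in $\op{W}(F)$ and the claim is clear. Otherwise, \cite[Theorem 3.3]{ovv} says that the annihilator of the nonzero symbol $\rho^j$ is generated as an ideal by classes $\{a\}$ of degree one. For such $a$, the form $2^j\langle1,-a\rangle$ lies in $I^{j+2}$, so it is hyperbolic. Thus the generators lift, and so does the whole ideal.
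\end{proof}

\begin{proposition}
\label{prop:square}
Let $Y'$ be a wedge of shifts of $\Sp$ and of spectra $\Sp/\eta\rho^j$ with $j=0$ or $j\geq3$. Put $G=\K_{**}Y'$ and let $D'$ be its image in $G[\eta^{-1}]$. Then $r$ induces an isomorphism $D'/\eta D'\cong\op{H}(\kk_{**}Y',d)$, and
\[
G\cong D'\times_{D'/\eta D'}\ker d.
\]
For $Y'=\Sp/\eta\rho^j$, the module $D'$ is the sum of $\K_{**}/\rho^j$ on the bottom cell and $\K_{**}[\rho^j]$ on the top cell.
\end{proposition}

\begin{proof}
The module $\K_{**}(\Sp/\eta\rho^j)$ consists of $\K_{**}/\eta\rho^j$ in stem $0$ and a shift of $\K_{**}[\rho^j]$ in stem $1$. The second part has no $\eta$-torsion. In the first part, the multiples of $\rho^j$ are killed by $\eta$, and the quotient by them has no $\eta$-torsion by Lemma~\ref{lem:ovv}. This proves the last claim, and shows that the $\eta$-power torsion of $G$ is $\ker\eta=\op{Im}\beta$.

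Consequently $\op{Im}\beta\cap\eta G=0$, which means that $r$ is injective on $\op{Im}\beta$. Hence $\ker d=\ker\beta=G/\eta G$, and the homology of $d$ is $G/(\eta G+\op{Im}\beta)=D'/\eta D'$. The fiber product is the one associated with the two subgroups $\op{Im}\beta$ and $\eta G$, which intersect trivially.
\end{proof}

\subsection{Products in the periodic part}

In this subsection everything is localized at $2$. Let $D'$ be the image of $\K_{**}\HW$ in $\pi_{**}(\W\wedge\W)$. Proposition~\ref{prop:square} and Section~\ref{sec:split} give a ring isomorphism $D'/\eta D'\cong E$. In stem $4m$, the module $D'$ is generated by the lift $g_m$ of $\gamma_m$.

The following ring structure is closely related to \cite[Proposition 5.10]{dedekind}, and is found in \cite{burghardt} for the fields considered there. We include a proof, in particular for the products with odd classes.

\begin{proposition}
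\label{prop:periodic}
There is a ring isomorphism $\pi_{**}(\W\wedge\W)\cong\op{H}_*(\Gamma)[\eta^{\pm1}]$. It carries $D'$ onto $D$, and identifies $D'\to E$ with the map in Theorem~\ref{thm:dual}(1).
\end{proposition}

\begin{proof}
By \cite[Theorem 1.1 and Proposition 5.10]{dedekind}, the ring spectrum $\W$ is defined over $\Z[\frac12]$, compatibly with base change, and over this base
\[
\W\wedge\W\simeq\W\vee\bigvee_{m\geq1}Q_m,\qquad Q_m=\Sigma^{4m}\W/8m,
\]
as $\W$-modules. Over $\Z[\frac12]$, the ring $\pi_*\W$ is concentrated in degree $0$, since the residue map $\op{W}(\Q)\to\bigoplus_{p\neq2}\op{W}(\F_p)$ is onto. It is the local ring
\[
W_0=\Z_{(2)}\oplus\Z/2\cdot(\langle2\rangle-1).
\]

\emph{Even classes.} For $m=2^i$, choose a generator $x_m$ of $\pi_{4m}=W_0/8m$, and write $x_m^2=ax_{2m}$ with $a\in W_0$. Over $\Q$, the class $x_m$ is a unit multiple of $\eta^{-w(x_m)}g_m$. Since $\gamma_m^2=\rho\gamma_{2m}$ and units are congruent to $1$ modulo $I$, we have $a\equiv2\bmod I^2(\Q)$. Comparing discriminants shows that $a\in2\Z_{(2)}^\times$. After rescaling inductively, $x_m^2=\binom{2m}{m}x_{2m}$.

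These relations present $\Gamma[x]$ over $\Z_{(2)}$, so we obtain divided powers $x_m$ for all $m$. Each is a generator, because $\gamma_m$ is the product of the $\gamma_{2^i}$ over the binary digits of $m$.

\emph{Odd classes.} Let $c_{m,n}\colon\Sigma^{4n}Q_m\to Q_{m+n}$ be $\binom{m+n}{n}$ on the bottom cell and $\binom{m+n-1}{n}$ on the top cell. This is multiplication by $x_n$ in $\Gamma$. Extend $x_1$ to a map $f_1\colon Q_1\to\W\wedge\W$. Since $c_{1,m-1}$ is the identity on the top cell, we can extend $x_m$ to $f_m\colon Q_m\to\W\wedge\W$ in such a way that $f_mc_{1,m-1}=x_{m-1}f_1$.

The maps $x_nf_m$ and $f_{m+n}c_{m,n}$ agree on the bottom cell, so they differ by a class $h\in\pi_{4(m+n)+1}\cong\Z/2$ on the top cell. They also agree after composition with $c_{1,m-1}$. So $h$ is divisible by $8$, hence zero.

For degree reasons, $f_m$ maps into the summand $Q_m$. It is a unit on the bottom cell. Its coefficient on the top cell differs from this unit by a torsion element of $W_0$, so it is a unit too. Hence the $f_m$ give a splitting. After base change to $F$, they give an isomorphism $\op{H}_*(\Gamma)\cong\pi_*(\W\wedge\W)$ which is linear over $\op{W}(F)\otimes\Gamma[x]$. It is multiplicative, since products of two odd classes vanish for degree reasons.

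\emph{The subring.} Over the prime field, this splitting and the periodization of the one in Section~\ref{sec:split} differ by an automorphism of each $Q_m$. Base change to an algebraic closure shows that its coefficients on both cells have odd rank, so they are units. Units preserve the $I^s$ and act trivially on the $I^s/I^{s+1}$. The classes $\gamma_m$ and $\sigma_m$ have weights $w(x_m)$ and $w(y_m)$, as $\alpha(m-1)=\alpha(m)-1+\nu(m)$. The remaining assertions now follow from the last claim of Proposition~\ref{prop:square}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:dual} and \ref{thm:ops}}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Part (1) follows from Lemma~\ref{lem:model} and Propositions~\ref{prop:complex} and \ref{prop:periodic}. Since $B\to B/\tau$ is onto, \eqref{eq:pullback} gives
\[
\pi_{**}(\HW\wedge\HW)=\K_{**}\HW\times_{B/\tau}B.
\]
By Propositions~\ref{prop:square} and \ref{prop:periodic}, the first factor is $2$-locally $D\times_E\ker d$. The preimage of $\ker d$ in $B$ is $N$. All these maps are ring homomorphisms, which gives the square in (2). The statement on torsion holds because $\eta$ acts injectively on $D$ and as zero on $N$.

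In (3), both sides vanish in positive characteristic. In characteristic zero, the monoidal equivalence used in Lemma~\ref{lem:odd} and base change give a ring map from right to left. It is bijective by Theorem~\ref{thm:split}, since $\op{W}(F)[\frac12]$ is torsion-free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ops}]
Maps $\HW\to\Sigma^{p,q}\HW$ correspond to module maps out of $\HW\wedge\HW$. So $\HW^{**}\HW=\HW^{**}Y$ by Theorem~\ref{thm:split}. For a wedge summand $Y'$, the map $\HH^{p,q}Y'\to\kk^{p,q}Y'$ is a surjection of $\F_2$-vector spaces with kernel $\HH^{p,q-1}Y'$. Hence
\[
\HW^{p,q}Y'=\K^{p,q}Y'\times_{\kk^{p,q}Y'}\HH^{p,q}Y'\cong\K^{p,q}Y'\oplus\HH^{p,q-1}Y'.
\]
For $Y'=\Sp/\eta\rho^j$, the groups $\K^{q,q}Y'$ and $\K^{q+1,q}Y'$ are the kernel and cokernel of $2^j\colon I^q\to I^{q+j-1}$. For $Y'=\Sp/\ell$, they are the kernel and cokernel of $\ell$ on $\op{W}(F)[\frac12]$. This proves (1).

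Part (2) can be checked on each summand. On $\HW^{**}(\Sp/\ell)$, the class $\eta$ is invertible. The other summands are self-dual up to a shift, so Proposition~\ref{prop:square} applies to their cohomology. It shows that a class in $\K^{**}Y'$ is zero if its images in $\kk^{**}Y'$ and $\W^{**}Y'$ are zero. The fiber product above finishes the proof.
\end{proof}

\subsection{An example}

The cones of $\eta$ in $Y$ with bottom cell in stem at most $4$ begin in bidegrees
\[
(1,0),\quad(2,0),\ (4,2),\quad(3,0),\ (5,2),\quad(6,2),\ (7,3),\ (8,4).
\]
The first cone of the other kind is $\Sigma^{7,3}\Sp/\eta\rho^3$. The identity $\tau_0^4=\rho^3\tau_2+\tau'(\rho^2\xi_2+\tau'\xi_1^2)$ shows that we can take
\[
\gamma_1=\tau_2,\qquad\sigma_1=\tau_0^3\tau_1+\tau'\xi_1(\rho^2\xi_2+\tau'\xi_1^2).
\]
Thus $\sigma_1$ lifts to a cooperation of $\HW$ exactly when $\rho^3=0$ in $\kk_{**}$, as is the case in \cite{burghardt}. Over a formally real field it does not lift, and the lift $g_1$ of $\tau_2$ has order $8$.

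\section{The splitting for \texorpdfstring{$\mathbf{I}$}{I}-cohomology: proofs}
\label{sec:icoh}

\subsection{Proof of Theorem~\ref{thm:icoh}}

We may assume that $F$ is a prime field. By \eqref{eq:pullback}, $\K\wedge\K$ is the cone of a map $\K\wedge\Sigma^{0,-1}\HH\to\K\wedge\HW$. Modulo $\eta$, this map induces the base change of the inclusion $\tau'$ in \eqref{eq:present}. The complex $V=\Sigma^{0,-1}A^\circ/\tau$ is a sum of disks, so $\K\wedge\Sigma^{0,-1}\HH\simeq\K\wedge Y(V)$ by Lemmas~\ref{lem:cell} and \ref{lem:conservative}.

By the uniqueness in Lemma~\ref{lem:cell}, a $\K$-linear map out of $\K\wedge Y(V)$ is determined by the chain map it induces modulo $\eta$. The image of $V$ lies in $\overline{C}$. Therefore
\[
\K\wedge\K\simeq\K\vee(\K\wedge\Yodd)\vee\K(V,\overline{C}),
\]
where $\K(V,\overline{C})$ denotes the cone of the map $\K\wedge Y(V)\to\K\wedge Y(\overline{C})$ realizing the inclusion.

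We claim that this cone depends only on the quotient $\overline{Z}=\overline{C}/V$. Suppose also $\overline{Z}=C'/V'$, where $C'$ has a standard basis and $V'$ is a sum of disks. The fiber product $\overline{C}\times_{\overline{Z}}C'$ is an extension of $\overline{C}$ by $V'$, and of $C'$ by $V$. Both extensions split as complexes, since the quotients are $R$-free and the subcomplexes are contractible. We get an isomorphism $\overline{C}\oplus V'\cong C'\oplus V$ over $\overline{Z}$, which carries $V\oplus V'$ onto $V'\oplus V$.

Proposition~\ref{prop:realize} realizes this isomorphism by an equivalence. Lemmas~\ref{lem:cell} and \ref{lem:conservative} do the same for its restriction to the subcomplexes. The resulting square commutes by uniqueness, so $\K(V,\overline{C})\simeq\K(V',C')$.

It remains to choose a convenient presentation of $\overline{Z}$, the part of $(T/\rho\tau_0)\otimes P$ in positive stems. The complex $P$ is the sum of $\F_2$ and of disks over $\F_2$. Its Poincar\'e series is that of $\op{H}_*(\HH\Z^{\mathrm{top}};\F_2)$ in the variable $z^{2,1}$. By the universal coefficient theorem, $b_i$ of its disks have $|de|=(2i,i)$. Moreover, the tensor product of a complex with a disk is independent, up to isomorphism, of the differential of the complex. Using \eqref{eq:T}, we find that $\overline{Z}$ is a direct sum of three kinds of complexes.
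\begin{enumerate}
\item For $m\geq1$, there is $(R/\rho^{j(m)})\,t_{4m}$. It is the quotient of $R\sigma_m\oplus R\gamma_m$ by the disk generated by $\sigma_m$. By \eqref{eq:oct}, the cone is $\Sigma^{\omega(m)}\K/\rho^{j(m)}$.
\item For $m\geq0$, there is the complex \eqref{eq:three}. It is the quotient of the sum of two disks with generators $t_{4m+3}$ and $t_{4m+2}$ by the two disks generated by $\rho t_{4m+3}$ and $dt_{4m+3}+\rho t_{4m+2}$. The map $d\colon\kk\to\Sigma^{2,1}\kk$ sends the top generator to the bottom generator. So the cone is $\Sigma^{\omega(m)}L$.
\item Each disk of $P$ contributes its tensor products with $Rt_0$ and with $(R/\rho^{1+\nu(n)})\,t_n$ for all $n\geq1$. The latter are presented by multiplication by $\rho^{1+\nu(n)}$ on a disk. If $|de|=(2i,i)$, the cones add up to $\Sigma^{2i,i}U$.
\end{enumerate}
These are the summands in the statement. \qed

\subsection{Remarks on operations in $\mathbf{I}$-cohomology}

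The stable operations $\K^{**}\K$ are obtained by dualizing Theorem~\ref{thm:icoh} over $\K$. The summand $\K/\rho^j$ contributes the groups $I^s[2^j]$ and $I^{s+j}/2^jI^s$. Since the dual of $\kk$ is $\Sigma^{-2,-1}\kk$, the contributions of $L$ and $U$ are built from $\kk_{**}$ and from kernels and cokernels of powers of $\rho$ on it.

If $-1$ is a square in $F$, then $L\simeq\Sigma^{1,0}\kk\vee\Sigma^{2,-1}\kk\vee\Sigma^{1,-1}\K/\eta^2$. In that case $\pi_{**}(\K\wedge\K)$ contains classes killed by $\eta^2$ but not by $\eta$. So the torsion statement in Theorem~\ref{thm:dual} fails if $\HW$ is replaced by $\K$.

\end{document}
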